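\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Vor}{Vor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
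\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Many Local Minima of the Periodic Riesz Energy in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of local minima of the Riesz energy of $N$ points is expected to grow exponentially with $N$. We prove the expected lower bound, up to a logarithmic factor in the exponent, for the periodic problem in the plane. For every $s>0$, every flat two-dimensional torus, and all large $N$, the periodic Riesz $s$-energy has at least $\exp(cN/(\log N)^2)$ local minima, and they are separated by energy barriers of order $N^{s/2}$. The long-range case $s\le 2$, and in particular the Coulomb potential $1/|x|$, is included. The main step is the construction of a defect in the triangular lattice that cannot move. It consists of twelve dislocations, which conservation of the number of points confines to twelve lines, and which hold each other in place on those lines.
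\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\cV\subset\R^2$ be a lattice of co-volume $1$ with dual $\cV^*$, and let $s>0$. The \textit{periodic Riesz $s$-energy} of $\omega_N=(x_j)_{j=1}^N\in(\R^2/\cV)^N$ is
\[
E_s^{\rm p}(\omega_N):=\sum_{j\ne k}K_s^{\rm p}(x_j-x_k),
\]
where
\[
\Gamma(\tfrac s2)K_s^{\rm p}(x):=\sum_{v\in\cV}\int_1^\infty e^{-|x+v|^2t}\,t^{\frac s2-1}dt+\pi\sum_{w\in\cV^*\setminus\{0\}}e^{2\pi iw\cdot x}\int_0^1e^{-\pi^2|w|^2/t}\,t^{\frac s2-2}dt.
\]
For $s>2$ the kernel differs from $\sum_v|x+v|^{-s}$ by a constant. For $s\le2$ that sum diverges, and the formula above is the renormalization studied by Hardin, Saff, and Simanek \cite{HSS}.

Those authors conjectured that a scaled copy of $\cV$ is a global minimizer when $\cV$ is triangular and $N$ is a square. This now follows from the universal optimality of the triangular lattice, conjectured by Cohn and Kumar \cite{CK} and proved in \cite{OAI}. The analogous results in dimensions $8$ and $24$ are in \cite{CKMRV}. Muratov and Simon \cite{MS1,MS2} have announced direct proofs, with rigidity estimates, for the planar Coulomb and logarithmic energies.

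Much less is known about the other local minimizers. They are the main obstacle to computing minimal energy configurations, because descent methods stop at them. Erber and Hockney \cite{EH} observed numerically that their number grows exponentially with $N$ for the Coulomb energy on the sphere. Other Riesz exponents are examined in \cite{CGS}, and Stillinger \cite{St} argued that exponential growth is a general property of particle systems. The closest rigorous result that we know is due to Cl\'ement and Steinerberger \cite{CS}. For a Riesz energy on the square torus, they find $\exp(c\sqrt N)$ critical points for infinitely many $N$, provided that the exponent grows like $\log N$. Our result concerns local minima and holds for each fixed exponent.

\begin{theorem}\label{main}
For every $s>0$ and every $\cV$ there are $c>0$ and $N_0$ with the following property. For each $N\ge N_0$ there is a family of at least
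\[
\exp\left(\frac{cN}{(\log N)^2}\right)
\]
local minimizers of $E_s^{\rm p}$ on $(\R^2/\cV)^N$ such that every continuous path from one member $\omega$ to another passes through a configuration of energy at least $E^{\rm p}_s(\omega)+cN^{s/2}$. This remains true if the endpoint is relabeled and moved by an isometry of the torus.
\end{theorem}

\noindent\textit{Remark.} The barrier $N^{s/2}$ is the size of the interaction between two neighboring points. It shows that the members of the family are not congruent and that no two lie in a connected set of local minimizers of equal energy.

\vspace{2mm}

\noindent\textit{Remark.} The theorem falls short of exponential growth by the factor $(\log N)^2$, and it says nothing about the sphere. We comment on both points at the end of Section \ref{many}.

\vspace{2mm}

The obvious strategy is to scatter vacancies through a crystal. This requires that a vacancy cannot slide through the lattice at constant energy. That is easy to believe when $s$ is large. For soft potentials the barrier to such motion is very small, and we know no way to prove that it is positive. We therefore use a different defect.

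A dislocation in a planar crystal may be able to move freely in the direction of its Burgers vector. This motion is called \textit{glide}. To move in any other direction it must emit or absorb points, which costs a definite amount of energy. Thus a dislocation is confined to a line. We exhibit twelve dislocations whose elastic interaction has a strict local minimum when each is confined in this way. We never determine the structure of their cores.

The glide constraint is classical in physics; see \cite{CNZ,PR} for its relation to conservation laws. Stable arrangements of screw dislocations were constructed by Hudson and Ortner \cite{HO} in a scalar lattice model, starting from a single dislocation that is itself stable. Our coercivity estimate follows ideas of Theil \cite{Th}, and our treatment of far fields is in the spirit of \cite{EOS}. We use two results from the literature in an essential way. The first is a special case of the main theorem of \cite{OAI}, whose proof is computer assisted.

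\begin{thmA}
Let $\alpha>0$. Among periodic subsets of $\R^2$ of a given density, the triangular lattice minimizes the energy per point for the potential $e^{-\pi\alpha|x|^2}$.
\end{thmA}

The second is the rigidity estimate of M\"uller, Scardia, and Zeppieri \cite{MSZ}, which for gradient fields is due to Friesecke, James, and M\"uller \cite{FJM}.

\begin{thmB}
Let $\Omega\subset\R^2$ be a bounded, simply connected Lipschitz domain. There is a constant $C$, unchanged by dilations of $\Omega$, such that for every $F\in L^2(\Omega;\R^{2\times2})$ whose curl is a finite measure,
\[
\min_{O\in SO(2)}\|F-O\|_{L^2}\le C\big(\|\dist(F,SO(2))\|_{L^2}+|\curl F|(\Omega)\big).
\]
\end{thmB}

In Section \ref{excess} we deduce from Theorem A that the energy controls the local deviation from the triangular lattice. Section \ref{arr} gives the arrangement of dislocations in linear elasticity. In Section \ref{trap} we show that it produces a trapped defect for the Riesz energy. In Section \ref{many} we insert many copies of that defect and prove Theorem \ref{main}.

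\subsection{Notation}
We write $\Lambda$ for the triangular lattice of co-volume $1$ and $d_0=(4/3)^{1/4}$ for its minimal distance. A \textit{configuration} is a finite subset $X$ of a flat torus $\T$, identified with its periodic lift. Its counting measure is $\mu_X$, and $\Vor(x)$ is the Voronoi cell of $x\in X$. For a symbol $m\ge0$ we put
\[
\|\mu\|_m^2:=|\T|^{-1}\sum_{k\ne0}m(k)|\hat\mu(k)|^2,\qquad\hat\mu(k)=\int_\T e^{-2\pi ik\cdot x}d\mu(x).
\]
We set $\sigma:=\min(s,1)$ and $x\times y:=x_1y_2-x_2y_1$. The curl of a matrix field is taken row by row. For a compactly supported matrix field $F$, integration by parts gives
\begin{equation}\label{trace}
\int\tr F=\int(\curl F)\times x.
\end{equation}

\section{The Excess Energy}\label{excess}

Let $U$ be a radial, rapidly decreasing potential. The triangular lattice of density $\varrho$ has energy per unit area $f_U(\varrho):=\varrho\sum_{v\in\Lambda\setminus\{0\}}U(\varrho^{-1/2}v)$. For a configuration $X$ with any number of points, define
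\[
e_U(x):=\sum_{y\ne x}U(x-y)-f_U'(1)+\big(f_U'(1)-f_U(1)\big)|\Vor(x)|,\qquad\cE_U(X):=\sum_{x\in X}e_U(x).
\]
Here $y$ runs over the lift and $x$ over the torus. Thus $\cE_U$ is the energy minus the tangent line to $|\T|f_U$ at density $1$. The quantity $e_U$ vanishes for $\Lambda$, and it is stationary under linear deformations of $\Lambda$.

Fix a small absolute constant $\delta_0$. We call $x\in X$ \textit{good} if the closed disc $B(x,1.3d_0)$ contains exactly six other points, and these match the vertices of a regular hexagon with center $x$ and radius $d_0$ with errors less than $\delta_0$. In that case $\dev(x)$ denotes the least possible maximal error. Otherwise $x$ is \textit{bad}, and $\dev(x)^2:=|\Vor(x)|+\#(X\cap B(x,1))$. We set
\[
\Delta(X):=\sum_{x\in X}\dev(x)^2.
\]
In a region without bad points, joining each point to its six neighbors gives a triangulation that is locally isomorphic to that of $\Lambda$.

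Write $|x|^{-s}=c_s\int_0^\infty e^{-\pi\alpha|x|^2}\alpha^{s/2-1}d\alpha$. Fix a radial Schwartz function $g$ such that $0\le\hat g\le1$, $\hat g=1$ near $0$, and $\hat g(k)=0$ for $|k|\ge1/4$. For $\alpha_0>0$ put
\[
m_0(k):=c_s\int_0^{\alpha_0}e^{-\pi|k|^2/\alpha}\alpha^{s/2-2}d\alpha,\qquad m:=\hat g^2m_0.
\]
Near $0$, the function $m_0$ is the sum of a smooth function and a multiple of $|k|^{s-2}$, with an extra factor $\log|k|$ when $s$ is even. In particular $m\le C|k|^{\sigma-2}$.

\begin{theorem}\label{coer}
If $\alpha_0$ is small enough, then $U:=|x|^{-s}-\check m$ satisfies $\cE_U(X)\ge c\Delta(X)$ for all configurations $X$.
\end{theorem}

The proof uses a bound in the opposite direction.

\begin{lemma}\label{pert}
There is a Schwartz seminorm $[\,\cdot\,]$ such that $|\cE_V(X)|\le[V]\Delta(X)$ for every radial Schwartz function $V$ and every $X$.
\end{lemma}

\begin{proof}
Good points are uniformly separated from all other points. Counting pairs of bad points in unit squares, we see that the bad points contribute $O([V]\Delta(X))$.

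For an edge $e$ put $\epsilon_e:=|e|^2/d_0^2-1$. Suppose that there is no bad point within $10|v|$ of $x$. The distance from $x$ to the point with lattice offset $v$ is then a smooth function of the $\epsilon_e$ along a strip of triangles, and its derivatives grow polynomially in $|v|$. The area $|\Vor(x)|$ is also such a function. Averaging the choice of strips over the point group, we obtain for good $x$
\begin{equation}\label{taylor}
e_V(x)=\sum_ec(x,e)\epsilon_e+O\Big([V]\sum_y\frac{\dev(y)^2}{(1+|x-y|)^3}\Big).
\end{equation}
The coefficients $c(x,e)$ are computed in $\Lambda$, decay rapidly, and are invariant under the symmetries of $\Lambda$. The first sum is cut off at a tenth of the distance from $x$ to the nearest bad point. Since $e_V$ is stationary under dilation, the full sum $\sum_ec(x,e)$ vanishes. The symmetries act transitively on vertices and on edges, so also
\begin{equation}\label{cancel}
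\sum_xc(x,e)=0.
\end{equation}
When we sum \eqref{taylor} over $x$, the linear terms cancel up to $O([V])$ for each bad point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coer}]
We begin with a steep Gaussian. Let $A=\pi\alpha d_0^2$ be large. Let $V$ be $e^{A-\pi\alpha|x|^2}$ times a fixed cutoff that equals $1$ on $B(0,1.1d_0)$ and vanishes outside $B(0,1.2d_0)$. Then
\[
e_V(x)=\sum_{y\ne x}V(x-y)-6+6A(|\Vor(x)|-1).
\]
Let $x$ be good, with edge parameters $\epsilon_i$ and angles $\pi/3+\theta_i$. Expanding the area and using the convexity of the tangent gives $|\Vor(x)|-1\ge\frac16\sum\epsilon_i-C\sum\epsilon_i^2+c\sum\theta_i^2$. Hence
\[
e_V(x)\ge\sum_i\big(e^{-A\epsilon_i}-1+A\epsilon_i-CA\epsilon_i^2\big)+cA\sum_i\theta_i^2\ge c\dev(x)^2,
\]
because $\delta_0$ is small and $e^{-y}-1+y\ge c\min(y^2,|y|)$.

In a packing with minimal distance $d_0$, every Voronoi cell has area at least $1$, with equality only for the regular hexagon \cite{FT}. Call a pair \textit{short} if its distance is less than $(1-\eta)d_0$. By compactness, $\eta>0$ can be chosen so that every bad point with no short pair within distance $1/\eta$ has $|\Vor(x)|\ge1+\eta$. For such a point, $e_V(x)\ge\dev(x)^2$ when $A$ is large. In all cases $e_V(x)\ge6A|\Vor(x)|-7A$, and each short pair containing $x$ adds at least $e^{\eta A}$ to this bound. Only boundedly many points that belong to no short pair lie within $1/\eta$ of a given one. The short pairs therefore pay for all remaining bad points, and $\cE_V\ge c\Delta$ with $c$ independent of large $A$.

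The part of the Gaussian that was cut off tends to $0$ in the Schwartz space as $A\to\infty$. By Lemma \ref{pert}, the Gaussians with $\alpha$ in some interval $[\alpha_1,2\alpha_1]$ have excess energy at least $c\Delta$.

For an arbitrary Gaussian $V$, Theorem A says that $f_V(\varrho)$ is the least energy per unit area at density $\varrho$. Placing large blocks of two densities side by side shows that $f_V$ is convex. Hence $\cE_V\ge0$. Finally, $U$ is the integral of the Gaussians with $\alpha\ge\alpha_0$ plus the inverse transform of $(1-\hat g^2)m_0$. The latter tends to $0$ in the Schwartz space as $\alpha_0\to0$, so Lemma \ref{pert} completes the proof.
\end{proof}

From now on $U$ is the potential of Theorem \ref{coer}, and the \textit{excess energy} is
\[
\cE(X):=\cE_U(X)+\|\mu_X\|_m^2.
\]
By Poisson summation, if $X=\sqrt N\omega_N$, then $\cE(X)-N^{-s/2}E_s^{\rm p}(\omega_N)$ does not depend on $\omega_N$.

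We will also split the energy at a large length $t$. Put $m_t(k):=m(k)\hat g(tk)$ and $U_t:=U+(m-m_t)^\vee$. Since $m-m_t$ vanishes near the dual lattice $\Lambda^*$,
\begin{equation}\label{split}
\cE(X)=\cE_{U_t}(X)+\|\mu_X\|^2_{m_t},\qquad\cE_{U_t}(X)=\cE_U(X)+\|\mu_X\|^2_{m-m_t}\ge c\Delta(X).
\end{equation}
The Schwartz seminorms of $U_t-U$ are $O(t^C)$. For the lattice $(I+\beta)^{-1}\Lambda$ with $\beta$ a small matrix, $e_{U_t}=e_U=Q(\beta)+O(|\beta|^3)$. By symmetry and Theorem \ref{coer},
\[
Q(\beta)=\mu_0|\beta^\circ|^2+\lambda_0(\tr\beta)^2,\qquad\mu_0,\lambda_0>0,
\]
where $\beta^\circ$ is the trace-free symmetric part of $\beta$. We use the same letter for a quadratic form and for its bilinear form.

\section{An Arrangement of Dislocations That Is Stable Under Glide}\label{arr}

In isotropic linear elasticity, dislocations with Burgers vectors $b,b'$ and relative position $x$ interact through
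\[
W(b,b',x):=-b\cdot b'\log|x|+\frac{(b\cdot x)(b'\cdot x)}{|x|^2}.
\]
Up to a positive factor and an additive constant, this is the inverse Fourier transform of $(b\times k)(b'\times k)|k|^{-4}$.

\begin{prop}\label{glide}
There are distinct points $a_1,\dots,a_{12}\in\R^2$ and minimal vectors $b_1,\dots,b_{12}$ of $\Lambda$, with $\sum b_j=0$ and $\sum b_j\times a_j=0$, such that
\[
\cW(\tau):=\sum_{i\ne j}W(b_i,b_j,a_i+\tau_ib_i-a_j-\tau_jb_j),\qquad\tau\in\R^{12},
\]
has a nondegenerate local minimum at $0$.
\end{prop}

\begin{proof}
A \textit{dipole} consists of $b$ at $x+h$ and $-b$ at $x$. Glide preserves $b\times h$. If $\theta$ is the angle between $h$ and $b$, the internal energy of the dipole is a positive multiple of $\sin^2\theta-\frac12\log\sin^2\theta$, plus a constant. It has nondegenerate minima at $\theta=\pm45^\circ$.

Consider one dipole with $b$ and $h$ in the directions $0^\circ$ and $45^\circ$, and another with directions $120^\circ$ and $75^\circ$. To leading order in their sizes, the Fourier transform of their interaction is a positive multiple of the product of the two factors $(k\cdot h)(b\times k)/|k|^2$. If $\phi=\arg k$, this product is a positive multiple of
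\[
-\Big(\tfrac1{\sqrt2}+\cos(2\phi-135^\circ)\Big)\Big(\tfrac1{\sqrt2}+\cos(2\phi-105^\circ)\Big)={\rm const}-\gamma\cos(2\phi-120^\circ)-\tfrac12\cos(4\phi-240^\circ),
\]
where $\gamma=(1+\sqrt3)/2$. Away from the origin, the inverse transform of $e^{2in\phi}$ is $(-1)^nn\,e^{2in\arg x}/(\pi|x|^2)$. Put $y=2\arg x-120^\circ$, where $x$ is the relative position, and let $p$ be the distance from the first dipole to the glide line of the second. Then $|x|^{-2}=(1-\cos(y-120^\circ))/(2p^2)$. The interaction is therefore a positive multiple of $G(y)/p^2$, where
\[
G(y)=(\gamma\cos y-\cos2y)\big(1-\cos(y-120^\circ)\big).
\]

The first factor is positive exactly on an interval $(-y_0,y_0)$ with $60^\circ<y_0<120^\circ$. We have
\[
G(-60^\circ)=\gamma+1>2,\qquad G(0)=\tfrac32(\gamma-1)<0.55,\qquad G(60^\circ)=\tfrac14(\gamma+1)>0.59.
\]
So $G$ has two local maxima in $(-y_0,y_0)$, and between them a local minimum $y_*$ with $G(y_*)>0$. It has further critical points at $120^\circ$, in $(y_0,120^\circ)$, and in $(120^\circ,360^\circ-y_0)$. Since $G'$ is a trigonometric polynomial of degree $3$, these six zeros are simple. Thus $G''(y_*)>0$.

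Now take a dipole of the first kind and of size $\epsilon$. Take two dipoles of the second kind and of size $\epsilon^2$, with glide lines at distance $1$ on either side of it. As functions of the three internal angles and the three positions along the lines, the mutual interactions are $\epsilon^3$ times a smooth function, up to $O(\epsilon^4)$ in $C^2$. At the optimal angles that function is a positive multiple of
\[
\frac{G(y_1)}{(1+\tau)^2}+\frac{G(y_2)}{(1-\tau)^2},
\]
where $(\tau,y_1,y_2)$ are coordinates for the positions. It has a nondegenerate minimum at $(0,y_*,y_*)$. By the implicit function theorem, for small $\epsilon$ the six dislocations have a nondegenerate local minimum under glide.

Finally, place a copy of this arrangement far away, with all Burgers vectors reversed. The joint minimum persists. The sum $\sum b_j\times a_j$ is zero, and glide does not change it.
\end{proof}

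\section{A Trapped Defect}\label{trap}

Translate the points $a_j$ and choose $\vartheta>0$ so that the discs $B(a_j,4\vartheta)$ are disjoint and avoid the origin, and so that $\cW(\tau)\ge\cW(0)+c|\tau|^2$ whenever all $|\tau_jb_j|\le2\vartheta$. In this section $r$ is large, the integer $L$ is sufficiently large in terms of $r$, and
\[
\T:=\R^2/L\Lambda,\qquad B_j:=B(ra_j,\vartheta r).
\]
The letter $P$ stands for a power of $\log r$ that may change from line to line. All constants are independent of $r$ and $L$. An unmarked norm is an $L^2$ Sobolev norm of fixed high order. The occasional loss of a derivative is harmless.

\subsection{Phases and the conservation law}

Let $C_0$ be a constant, to be fixed below. Suppose that $\cE(X)\le C_0\log r$ and that all bad points lie in $\bigcup B_j$. Then $\Delta(X)\le C\log r$. Hence there are $O(\log r)$ bad points and no empty disc of radius $C\sqrt{\log r}$. Applying Lemma \ref{pert} to a smooth minorant of $U$ shows that distinct points are at least $1/P$ apart. In Taylor expansions we may therefore treat $U_t$ as a Schwartz function with seminorms at most $Pt^C$.

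Near each good point, take a rigid motion that carries it exactly, and its neighbors approximately, to their indices in $\Lambda$. Gluing these motions by a partition of unity gives a local \textit{phase} $\psi$ with $X=\psi^{-1}(\Lambda)$. The distance from $\nabla\psi$ to $SO(2)$ and the higher derivatives of $\psi$ are bounded by nearby values of $\dev$. Continuation around a loop changes $\psi$ by a symmetry of $\Lambda$, the \textit{holonomy} of the loop. If this is a translation, we call it the Burgers vector.

Given $w$, start with the discs of radius $10w$ about the bad points. Repeatedly replace two intersecting discs by the smallest disc containing both. We obtain disjoint \textit{$w$-discs} of radius $O(w\log r)$, with no bad point within $10w$ of their boundaries. For $w=(\log r)^2$ we call them \textit{holes}. The boundary of a hole is covered by $O(\log r)$ squares of side $w$. By Theorem B the mean rotation changes by $O(\sqrt{\log r}/w)$ from each square to the next. The total change is $o(1)$, so the holonomy around a hole is a translation.

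We call $X$ \textit{standard} if, for some branch of $\psi$, the difference $\psi(x)-x$ is single valued and periodic outside a disc $B(0,Cr)$. For this branch put $\beta:=\nabla\psi-I$, cut off smoothly inside the holes. We call $\beta$ the \textit{strain}.

\begin{lemma}\label{strain}
If $X$ is standard, then $\|\beta\|\le P$ and
\begin{equation}\label{dens}
g*(\mu_X-1-\tr\beta)=q+\dv F,\qquad\|q\|_{L^1}+\|F\|_{L^2}\le P.
\end{equation}
Consequently, for large $t$,
\begin{equation}\label{dens2}
\|\mu_X-\tr\beta\|_{m_t}\le Pt^{-\sigma/2}.
\end{equation}
\end{lemma}

\begin{proof}
The curl of $\beta$ is supported in the holes and has mass at most $P$. By Theorem B, $\|I+\beta-O\|_{L^2}\le P$ for some rotation $O$. Since $X$ is standard, $\beta$ differs from the gradient of a periodic function by a field supported in $B(0,Cr)$. Integrating by parts as in \eqref{trace} gives $|\int\beta|\le Pr$. Hence $|O-I|\le P/L$, and $\|\beta\|\le P$.

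Away from the holes, the preimages under $\psi$ of the Voronoi cells of $\Lambda$ each contain one point and carry mass $1$ for the measure $\det\nabla\psi\,dx$. Transporting this mass along segments writes $\mu_X-\det\nabla\psi$ as $\dv F_0$, up to a measure of mass $P$ near the holes. For the perfect lattice $F_0$ is $\Lambda$-periodic with mean zero, so $g*F_0=0$. In general, therefore, $F:=g*F_0$ is bounded by a rapidly decaying average of $|\beta|$ and of the indicator function of the holes. Since $\det\nabla\psi=1+\tr\beta+\det\beta$, we obtain \eqref{dens}. Finally, $\int m_t$ and $\sup|k|^2m_t$ are $O(t^{-\sigma})$.
\end{proof}

Let $\cA$ be the set of standard configurations $X$ with $L^2$ points such that $0\in X$, $\cE(X)<C_0\log r$, all bad points lie in $\bigcup B_j$, and the Burgers vector around $B_j$ is $b_j$. Apart from the normalization $0\in X$, these are open conditions. Define
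\[
M_j(X):=\int_{2B_j}(\curl\beta)\times x,\qquad M_j^0:=b_j\times ra_j.
\]
For a single dislocation at $x_j$, the moment $M_j$ is essentially $b_j\times x_j$. The next lemma is thus the glide constraint. It also shows that the choices made in defining $\beta$ affect $M_j$ by at most $P$.

\begin{lemma}\label{cons}
If $X_0$ and $X_1$ are joined by a path in $\cA$, then $|M_j(X_1)-M_j(X_0)|\le P$.
\end{lemma}

\begin{proof}
Normalize the phases along the path by $\psi_\tau(0)=0$. Outside $\bigcup\frac54B_j$ the function $\psi_\tau-\psi_0$ is single valued, and its gradient has norm at most $P$. It is therefore bounded by $P$ within distance $Cr$ of the origin. Neighbor relations between good points persist along the path, so a point in this region keeps its value of $\psi_\tau$. By continuity, a point starting near $3B_j\setminus2B_j$ moves by at most $P$, and no other point enters this annulus. With $v=\psi_1-\psi_0$, its displacement is $-v$, up to $P$ times nearby values of $|\beta_0|+|\beta_1|$.

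Let $\chi$ be a smooth cutoff equal to $1$ on $2B_j$ and supported in $3B_j$. Since $\|\nabla\chi\|_{L^2}+\|\nabla^2\chi\|_{L^1}\le C$, we get
\[
\int\chi\,d(\mu_{X_1}-\mu_{X_0})=-\int v\cdot\nabla\chi+O(P).
\]
By \eqref{dens} the left side is $\int\chi\tr(\beta_1-\beta_0)+O(P)$. Now apply \eqref{trace} to $\chi(\beta_1-\beta_0)+v\otimes\nabla\chi$, whose curl is $\chi\curl(\beta_1-\beta_0)$.
\end{proof}

Let $\cS$ be the union of the path components of $\cA$ that contain a configuration with $\max_j|M_j-M_j^0|\le\sqrt r$. By Lemma \ref{cons},
\begin{equation}\label{moment}
|M_j(X)-M_j^0|\le2\sqrt r,\qquad X\in\cS.
\end{equation}
Put $E_L:=\inf_{\cS}\cE$. The main result of this section says that configurations of nearly minimal energy stay away from the boundary of $\cS$.

\begin{theorem}\label{trapthm}
The constants $C_0$ and $\kappa>0$ can be chosen so that the following holds for all large $r$ and $L\ge L(r)$. We have $E_L\le C_0\log r-2$. If $X\in\cS$ and $\cE(X)\le E_L+r^{-\kappa}$, then $\dev(x)\le Cr^{-\kappa/2}$ for all $x\in X$ outside $\bigcup\frac12B_j$.
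\end{theorem}

\subsection{The elastic energy}

For a matrix field $\beta$, set
\[
\cQ(\beta):=\int Q(\beta)+\|\tr\beta\|_{m_t}^2.
\]
For a vector field $\alpha$, let $\cG\alpha$ minimize $\cQ$ among the fields of mean zero whose curl is $\alpha$ minus its mean. Then $\cG\alpha$ is $\cQ$-orthogonal to all gradients. The symbol of $\cG$ is $O(|k|^{-1})$, and its derivatives of order $i$ are $O(t^C|k|^{-1-i})$. Minimizing frequency by frequency gives
\[
\cQ(\cG\alpha)=\frac1{|\T|}\sum_{k\ne0}c(k)\frac{|\hat\alpha(k)\times k|^2}{|k|^4},\qquad c=\frac{\mu_0(\lambda_0+m_t)}{\pi^2(\mu_0+2\lambda_0+2m_t)}.
\]
Let $W_L(b,b',x)$ be the corresponding interaction of two point charges. As $k\to0$, the function $c(k)$ has a positive limit and $|k|^i\nabla^ic(k)\to0$ for $i\ge1$. It does not depend on $t$ when $t|k|$ is small. A dyadic decomposition in $k$ therefore gives a constant $c_0>0$ with
\begin{equation}\label{WL}
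\nabla W_L(b,b',x)=c_0\nabla W(b,b',x)+o\big(|b||b'|/|x|\big)
\end{equation}
as $|x|\to\infty$ in the range $t^C\le|x|\le Cr$.

We can now prove the first assertion of Theorem \ref{trapthm}. Keep $t$ fixed, and let $\alpha$ consist of unit bumps of mass $b_j$ at the points $ra_j$. Let $\beta$ be $\cG\alpha$ plus the constant matrix, of size $O(r/L^2)$, that makes the periods standard. Then $I+\beta$ is the gradient of a map $\psi$ into $\R^2/\Lambda$ away from the bumps, and we take $\psi(0)=0$. Let $X$ be the zero set of $\psi$ outside twelve discs of large constant radius.

Both $\Delta(X)$ and $\cQ(\beta)$ are $O(\log r)$. In \eqref{dens} we now have $\|F\|_{L^2}^2=O(\log r)$. Also $q$ is bounded in $L^p$ for every $p>1$, and hence in the norm $\|\cdot\|_m$. By Lemma \ref{pert}, $\cE(X)=O(\log r)$. Since $\sum M_j^0=0$, the number of points is $L^2+O(\log r)$. We correct it by adding or removing points in $B_1$, at mutual distances at least $\sqrt r$. This costs $O(\log r)$ and produces an element of $\cS$ once $C_0$ is large enough.

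\subsection{Proof of Theorem \ref{trapthm}}

Let $X\in\cS$ satisfy $\cE(X)\le E_L+1$. Let $B$ be a large constant depending on $s$, let $\epsilon>0$ be small in terms of $B$, and put $w:=r^\epsilon$. Call a $w$-disc \textit{charged} if its Burgers vector is nonzero, and \textit{neutral} otherwise. We will smooth $X$ away from the charged discs, and then move what remains without changing its internal energy.

\vspace{2mm}

\noindent\underline{Step 1:} \textit{The number of charged discs is at most $n:=\lceil C/\epsilon\rceil$.}

It suffices to show that a charged disc contributes at least $c\log w$ to $\Delta(X)$. This is clear if it contains $c\log w$ bad points, so suppose that it contains fewer. Consider the scales $\rho=100^i\in[\sqrt w,w]$. If two of its bad points have distance in $[\rho,10\rho]$, then the bad points can be covered by fewer sets of diameter $11\rho$ than of diameter $\rho/2$. Hence, for at least half of the scales, there is no such pair.

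At each of these scales the bad points form groups of diameter less than $\rho$, more than $10\rho$ apart. Some group has nontrivial holonomy. By Theorem B, the annulus of radii $2\rho$ and $4\rho$ about it contributes at least $c$ to $\Delta(X)$, since otherwise the holonomy would be close to the identity and thus trivial. Annuli from different scales are disjoint.

\vspace{2mm}

\noindent\underline{Step 2:} \textit{Smoothing away from the charged discs.}

In this step $t:=w^B$, $T:=t^B$, and $S:=T^B$. We write $\approx$ for equality up to $O(1/w)$. Divide $\T$ into congruent rhombic cells of side about $S^B$. By averaging over translations of the grid, we may assume that the $10S$-neighborhood of the grid lines meets no $w$-disc and carries at most $PS^{1-B}$ of $\|\beta\|^2$. Call a cell \textit{free} if it contains no charged disc.

On a free cell $\psi$ is single valued outside the neutral discs. Extend it across each of them by interpolating between $\psi$ and a translation in a collar of width $w$. By Poincar\'e's inequality, the resulting phase $\tilde\psi$ has a strain $\tilde\beta$ with $\|\tilde\beta\|\le P$.

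Let $G$ be convolution with a smooth, even probability density at scale $T$, with compact support and nonnegative Fourier transform. On the free cells put $h:=\tilde\psi-G\tilde\psi$. Then
\[
\|h\|_{L^2}\le PT,\qquad\|\nabla h\|+\|h\|_\infty\le P.
\]
Let $\chi$ be a smooth cutoff at scale $S$ that vanishes on the other cells and within $S$ of the grid lines, and equals $1$ on the free cells beyond distance $2S$ from them. Let $X^\flat$ be the configuration with phase $\tilde\psi-\chi h$ on the free cells, and equal to $X$ elsewhere. It may have a different number of points. Its strain $\beta^\flat$ has norm at most $P$. On the free cells, $\beta^\flat$ differs from $G\tilde\beta$ by at most $PT/S$ in norm, so that there
\begin{equation}\label{smooth}
\|\beta^\flat\|_\infty+\|\nabla\beta^\flat\|\le P/T.
\end{equation}

We first compare the short-range energies. In a free cell, index the points of $X^\flat$ by $\Lambda$ using the phase. Outside the neutral discs, $X$ is obtained by moving them by a displacement $u=-\chi h+u'$ with $\|u'\|_{\ell^2}\le P$. Put $u=-\chi h$ in the neutral discs as well. Then $X$ arises from $X^\flat$ by applying $u$ and replacing at most $Pw^2$ points in those discs. Apply the same displacement, and translates of the same replacements, to the perfect lattice $\Lambda$. Call the result $Z$; there is one for each free cell.

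Expand the pair interactions in $u$. A pair vector in $X^\flat$ differs from the corresponding vector of $\Lambda$ by a relative error $P/T$. The terms of order at least two in $u$, and the effects of the replacements, are therefore the same for $X$ and $Z$ up to a total of $Pw^Ct^C/T$. The linear term vanishes for $\Lambda$. For $X^\flat$ it is the Hessian of the lattice, evaluated on $u$ and on the displacement of $X^\flat$, up to $Pt^C/T$. By \eqref{smooth} the second displacement is slowly varying, and the forces it produces have $\ell^2$ norm at most $Pt^C/T$. With the same error we may thus drop $u'$ and replace differences by derivatives and sums by integrals. We obtain
\begin{equation}\label{short}
\cE_{U_t}(X)-\cE_{U_t}(X^\flat)\approx\sum_Z\cE_{U_t}(Z)+2\int Q\big(G\tilde\beta,\nabla(\chi h)\big).
\end{equation}

For the long-range part put $\nu:=\tr\tilde\beta$. Formula \eqref{dens} holds for $X$ and $\tilde\beta$ with $Pw^2$ in place of $P$, and it holds for $X^\flat$ and $\beta^\flat$. Hence
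\begin{equation}\label{long}
\|\mu_X-\nu\|_{m_t}+\|\mu_{X^\flat}-\nu+\dv(\chi h)\|_{m_t}\le Pw^2t^{-\sigma/2}.
\end{equation}

The field $\nabla(\chi h)-(1-G)(\chi\tilde\beta)$ has $L^2$ norm at most $PT/S$. Its trace is the divergence of a field of $L^2$ norm at most $PT$. By interpolation, the $m_t$-norm of this trace is at most $PTS^{-\sigma/2}$. Next, the operators $G$ and $m_t(1-G)$ have kernels bounded by $T^C(1+|x|)^{-2-\sigma}$. Their commutators with $\chi$ therefore have norm at most $T^CS^{-\sigma/2}$. Finally, $\chi(1-\chi)\tilde\beta$ is small by the choice of the grid. It follows that
\begin{align*}
\int Q\big(G\tilde\beta,\nabla(\chi h)\big)&\approx\int Q\big(G(\chi\tilde\beta),(1-G)(\chi\tilde\beta)\big)\ge0,\\
\|\nu\|_{m_t}^2-\|\nu-\dv(\chi h)\|^2_{m_t}&\approx\big\langle\chi\nu,\,m_t(1-G^2)(\chi\nu)\big\rangle\ge0,
\end{align*}
since the symbol of $G$ takes values in $[0,1]$. Combining this with \eqref{split}, \eqref{short}, and \eqref{long} gives
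\begin{equation}\label{step2}
\cE(X)\ge\cE(X^\flat)+c\sum_Z\Delta(Z)-O(1/w).
\end{equation}

\vspace{2mm}

\noindent\underline{Step 3:} \textit{Moving the cores.}

Put $H:=w^{1/n}$. There are at most $n$ cells that are not free. After at most $n$ mergings we can cover them by discs $B(x_i,d/2)$ whose centers are at least $dH^5$ apart, where $S^B\le d\le CS^Bw^5$. For small $\epsilon$ we have $d\le r^{1/4}$. We call these discs \textit{cores}. Each contains a bad point.

From now on $t:=H^{1/B}$ and $R:=dH$, and $\approx$ means equality up to $O(t^{-\sigma/4})$. We write $\beta$ for $\beta^\flat$. Let $\alpha_i$ be the part of $\curl\beta$ in the $i$th core, and let $\mathbf b_i:=\int\alpha_i\in\Lambda$. Let $\chi_i$ be a smooth cutoff equal to $1$ on $B(x_i,2R)$ and supported in $B(x_i,3R)$. We claim that
\begin{equation}\label{formula}
\cE(X^\flat)\approx\cQ(\beta)+\sum_iI_i,\qquad I_i:=\sum_{x\in X^\flat}\chi_i(x)e_{U_t}(x)-\int\chi_iQ(\beta).
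\end{equation}
The long-range part is given by \eqref{dens2}. For the rest, sum \eqref{taylor} with the weight $1-\sum\chi_i$. By \eqref{cancel} and symmetry about the midpoint of an edge, the linear terms involve only second derivatives of the weight. They contribute at most $Pt^C/R$. The remainder is a smooth function of nearby values of $\beta$, vanishing to second order, which equals $Q(\beta)+O(|\beta|^3)$ for constant $\beta$. Replacing its sum by the integral of $Q(\beta)$ costs at most $Pt^C(\|\beta\|_\infty+\|\nabla\beta\|+1/R)$, with the norms taken outside the discs $B(x_i,R)$. This proves \eqref{formula}.

We also have $\cQ(\beta)\le P$, by \eqref{dens2} and \eqref{step2}. Decompose $\beta$ as $\sum\cG\alpha_i+\nabla v$, plus its mean, which is negligible for large $L$. Taking the square root of the symbol of $\cQ$ on gradients, we write $\nabla v=\cR f$. Here $\cR$ is a bounded Fourier multiplier from vector fields to gradients, and $\cQ(\cR f')=\|f'\|_{L^2}^2$ for every $f'$ of mean zero. We have $\|f\|\le P$. The derivatives of order $i$ of the kernel of $\cR$ are $O(t^C|x|^{-2-i})$. Let $\zeta_i$ be a smooth cutoff equal to $1$ on $B(x_i,RH)$ and supported in $B(x_i,2RH)$, and set
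\[
\beta_i:=\cG\alpha_i+\cR(\zeta_if),\qquad\gamma_i:=I_i+\cQ(\beta_i).
\]
For a set $J$ of cores and positions $y=(y_i)_{i\in J}$, define
\[
\cF_J(y):=\sum_{i\in J}\gamma_i+\sum_{i\ne i'\in J}W_L(\mathbf b_i,\mathbf b_{i'},y_i-y_{i'}).
\]
We have $\|f\|_{L^2}^2\ge\sum\|\zeta_if\|_{L^2}^2$. By \eqref{WL}, the $\alpha_i$ interact like point charges up to $P/H^4$. Hence
\begin{equation}\label{lower}
\cE(X^\flat)\ge\cF_{\rm all}(x)-O(t^{-\sigma/4}).
\end{equation}

Conversely, suppose that $\sum_{i\in J}\mathbf b_i=0$, and let $y_i\in\bigcup\frac34B_j$ have mutual distances at least $dH^4$. We construct a standard configuration $X'$ containing a slightly deformed copy of the $i$th core near $y_i$, such that
\begin{equation}\label{upper}
\cE(X')\approx\cF_J(y).
\end{equation}
Let $c_i=y_i-x_i+O(1)$, and let $\beta'$ be $\sum_{i\in J}\beta_i(\cdot-c_i)$ plus the constant that makes the periods standard. Away from the translated holes, $I+\beta'$ is the gradient of a map $\psi'$ into $\R^2/\Lambda$, and we take $\psi'(0)=0$. Let $\psi$ now denote the phase of $X^\flat$. On $B(x_i,6R)$ we have $\psi'(\cdot+c_i)=\psi+h_i$ with $h_i$ smooth, and the kernel bounds give
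\begin{equation}\label{hi}
|\nabla^lh_i|\le Pt^C(RH)^{-l},\qquad l\ge1.
\end{equation}
A bounded change of $c_i$ changes $h_i$ by the same vector, and leaves the other $h_{i'}$ unchanged, up to $Pt^C/H$. We may therefore choose the $c_i$ so that $|h_i|\le Pt^C/H$ modulo $\Lambda$.

Replace $\psi'(x+c_i)$ by $\psi(x+h_i(x))$ on $B(x_i,4R)$, interpolating up to radius $5R$. This changes the phase and the strain by at most $Pt^C/H$ in norm, and thus changes $\cQ$ negligibly. Let $X'$ be the zero set of the new phase. In the holes, we move the points of $X^\flat$ by the same diffeomorphism.

Formula \eqref{formula} applies to $X'$. Indeed, $\|\beta'\|\le P$, and the commutator of $\nabla\cR$ with $\zeta_i$ has norm $O(t^C/(RH))$ because the symbol of $\nabla\cR$ is Lipschitz. By \eqref{smooth} we get $\|\nabla\beta'\|\le Pt^C/H$ outside the discs $B(y_i,R)$, and interpolation gives $|\beta'|\le Pt^CH^{-1/3}$ there.

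The terms $I_i$ are essentially unchanged. Since $e_{U_t}$ is stationary under linear deformations of the perfect lattice, the diffeomorphism changes $e_{U_t}(x)$ by at most $Pt^C$ times
\[
\|\nabla h_i\|_\infty\sum_y\frac{\dev(y)}{(1+|x-y|)^3}+\|\nabla h_i\|_\infty^2+\|\nabla^2h_i\|_\infty.
\]
By \eqref{hi} and the Cauchy--Schwarz inequality, the sum over $B(x_i,4R)$ is at most $Pt^C/H$. The change in the weights $\chi_i(x)$ has an effect of the same size. This proves \eqref{upper}.

Now suppose in addition that the cores placed in each $B_j$ satisfy
\begin{equation}\label{adm}
\sum\mathbf b_i=b_j,\qquad\sum\mathbf b_i\times y_i=M_j^0.
\end{equation}
We adjust the number of points. Counting the zeros of the phase by its Jacobian, we find
\[
|X'|\approx L^2+\int\tr\beta'+\int\det\beta'+k,
\]
where $k=O(P)$ is the contribution of the holes. It is invariant under diffeomorphisms, so it does not depend on the $c_i$. By \eqref{trace} and \eqref{adm}, $|X'|=L^2+O(Pd)$. Since $b_1$ is a minimal vector, there is $e\in\Lambda$ with $b_1\times e=1$. Adding $\pm e$ to all $c_i$ that belong to $B_1$ changes $\int\tr\beta'$ by $\pm1$ and changes $\int\det\beta'$ by $o(1)$. It therefore changes $|X'|$ by exactly $\pm1$. After at most $Pd$ such moves, which affect $h_i$ modulo $\Lambda$ and $\cF_J$ negligibly, we have $|X'|=L^2$ and $|M_j(X')-M_j^0|\le Pd$. Either $X'\in\cS$ or $\cE(X')\ge C_0\log r$. In both cases
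\begin{equation}\label{comp}
E_L\le\cF_J(y)+O(t^{-\sigma/4}).
\end{equation}

\vspace{2mm}

\noindent\underline{Step 4:} \textit{Conclusion.}

If $\mathbf b_i=0$, we may apply \eqref{upper} to the $i$th core alone. Theorem \ref{coer} then gives $\gamma_i\ge c$. Let $J$ be the set of cores with $\mathbf b_i\ne0$, and let $n_0$ be the number of the others. By \eqref{step2}, \eqref{lower}, and \eqref{comp}, every $y$ as above that satisfies \eqref{adm} gives
\begin{equation}\label{final}
\cE(X)-E_L\ge c\sum_Z\Delta(Z)+cn_0+\cF_J(x)-\cF_J(y)-O(t^{-\sigma/4}).
\end{equation}

Suppose that some $2B_j$ contains more than one core from $J$. In each disc, contract the positions toward the center by the factor $H$, and translate them by at most $Pr/H$ so that \eqref{adm} holds. By \eqref{WL}, this lowers $\cF_J$ by
\[
c_0\Big(\sum_{i\in J}|\mathbf b_i|^2-12d_0^2\Big)\log H+o\Big(\sum_{i\in J}|\mathbf b_i|^2\log H\Big).
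\]
Since $|J|\ge13$ and $|\mathbf b_i|\ge d_0$, this tends to infinity, which contradicts \eqref{final}.

Thus $2B_j$ contains exactly one core from $J$. Call its center $x_j$. The smoothing in Step 2 and the neutral cores affect $M_j$ by at most $Pd$. By \eqref{moment}, $x_j$ lies within $C\sqrt r$ of a point $r(a_j+\tau_jb_j)$ of the glide line. Take $y_j=ra_j$. By \eqref{WL} and Proposition \ref{glide},
\[
\cF_J(x)-\cF_J(y)\ge c|\tau|^2-o(1).
\]
Choose $\kappa$ so that $r^{-\kappa}=t^{-\sigma/4}$, and assume that $\cE(X)\le E_L+r^{-\kappa}$. Then \eqref{final} gives $\tau=o(1)$ and $n_0=0$. So all cores lie in $\bigcup\frac13B_j$.

Finally take $y_j=r(a_j+\tau_jb_j)$. Then $\cF_J(x)-\cF_J(y)=O(r^{-1/2})$, and hence $\sum\Delta(Z)\le Cr^{-\kappa}$. On a free cell, $X$ is locally a copy of $Z$ with distortion at most $P/T$. The theorem follows. \qed

\section{Inserting Many Defects}\label{many}

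The defect of Section \ref{trap} may be a degenerate minimizer. We therefore keep its central part as a free parameter, attach that part to springs, and solve for everything else. For $s\le2$ we also treat the long-range potential as an unknown. This replaces the non-summable Riesz kernel by the summable kernel of its inverse.

\subsection{A saddle point formulation}

Let $\Gamma\subset\Lambda$ have index $N$, and let $A$ be a matrix of determinant $1$ close to $I$. We consider the configurations $\{A(x+u(x))\}$ with $u:\Lambda/\Gamma\to\R^2$, taken modulo constants, and write $\cE(u)$ for their energy. We absorb $A$ into the kernels and omit it from the notation. Let $Du$ denote the differences of $u$ along the edges of $\Lambda$. By Theorem \ref{coer} and Korn's inequality, the Hessian of $\cE_U$ at $u=0$ is at least $c\|Du\|_{\ell^2}^2$.

Suppose that $s\le2$. Let $\tilde m$ be positive and smooth away from $0$, equal to $m_0$ on the support of $\hat g$, and equal to $1$ for large $k$. Define $\Theta$ by $\hat\Theta=1-1/\tilde m$. For large $|x|$,
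\begin{equation}\label{theta}
|x|^i|\nabla^i\Theta(x)|\le\begin{cases}C_i|x|^{s-4},&s<2,\\ C_i|x|^{-2}(\log|x|)^{-2},&s=2,\end{cases}
\end{equation}
and these bounds are integrable. With $\rho_u:=g*(\mu_X-1)$ we have
\begin{equation}\label{saddle}
\cE(u)=\max_\varphi\big\{\cE_U(u)+2\langle\rho_u,\varphi\rangle-\langle\varphi,\varphi\rangle+\langle\varphi,\Theta*\varphi\rangle\big\}.
\end{equation}
The expression in braces does not change if a constant is added to $\varphi$.

Let $\{c_j\}\subset\Lambda/\Gamma$ be a set of \textit{centers} with mutual distances at least $\ell$, and let $\delta$, $M$, $R_0$ be parameters. Let $\Pi u$ be obtained from $u$ by interpolating, in each annulus $R_0<|x-c_j|<2R_0$, between $u$ outside and the mean of $u$ on the annulus inside. Put
\[
Y(x):=x+\sum_{x'\in\Lambda}g(x-x')\Pi u(x'),\qquad p:=\varphi\circ Y.
\]
We call $z=(Du,p)$ a \textit{state}. It is \textit{tame} if $|z|\le M$ everywhere and $|z|\le\delta$ outside the discs $B(c_j,R_0)$, and we call $u$ tame if $(Du,0)$ is. Here $|z|$ is the larger of $|Du|$ and $|p|$. For tame states $|\nabla Y-I|\le C\delta$ everywhere.

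Let $\cL(u,p)$ be the expression in braces in \eqref{saddle}. We modify $U$ to be smooth in a neighborhood of $0$ much smaller than the distances between points in the configurations that will occur. When $s>2$, we simply omit $p$ and let $\cL$ be the energy itself. Let $\pi_ju$ be the restriction of $Du$ to a disc $B(c_j,R)$, and put
\[
\cL_\xi(u,p):=\cL(u,p)+\lambda\sum_j|\pi_ju-\xi_j|^2.
\]
We use the norms
\[
\|z\|_*:=\|z\|_\infty+\sup_x\|z\|_{L^2(B(x,\ell))},\qquad\|z\|_{**}:=\sup_x\|z\|_{L^1(B(x,\ell))}.
\]
Below, $C$ depends only on $s$, while $C'$ may also depend on $M$, $R_0$, and the modification of $U$.

\begin{lemma}\label{struct}
If $\delta$ is small in terms of $s$, then $R$ and $\lambda$ can be chosen so that the following hold on tame states, uniformly in the torus and the centers.
\begin{enumerate}
\item[(a)] $\cL_\xi$ is concave in $p$, and its second derivative in $u$ is at least $c\|Du\|_{\ell^2}^2$.
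\item[(b)] The critical points with $\int p=0$ are the solutions of $z+\cK\cN_\xi(z)=0$. Here $\cK$ is a Fourier multiplier, bounded on $L^2$, whose kernel away from the diagonal is $O((1+|x|)^{-2})$. In particular
\begin{equation}\label{K}
\|\cK\tau\|_*\le C\|\tau\|_*+C\frac{\log N}{\ell}\|\tau\|_{**}.
\end{equation}
\item[(c)] $\cN_\xi'(z)$ is the sum of an operator of norm at most $C\delta$, both in $L^2$ and in $\|\cdot\|_*$, and of operators of rank and norm at most $C'$ acting in the discs $B(c_j,R)$. Moreover,
\[
\|\cN'_\xi(z)\zeta\|_{**}\le C'(1+\|z\|_*)\|\zeta\|_*,\qquad\|\cN_\xi''(z)(\zeta,\zeta)\|_*+\|\cN_\xi''(z)(\zeta,\zeta)\|_{**}\le C'\|\zeta\|_*^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Change variables by $Y$, and write $j_Y=\det\nabla Y$. The terms of \eqref{saddle} that contain $\varphi$ become
\[
2\int p\,j_Y\,\rho_u(Y)-\int p^2j_Y+\iint\Theta\big(Y(x)-Y(x')\big)(pj_Y)(x)(pj_Y)(x')\,dx\,dx'.
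\]
Only differences of positions occur. A difference over a vector $v$ is $O(1+|v|)$ times an average of $Du$. Consequently $\cL$ is a sum of terms of the form
\[
\iint\Psi_{x,v}\big(A_1z(x),\dots,A_lz(x)\big)\,dx\,d\omega(v).
\]
The $A_i$ are averaging operators of range $O(1+|v|)$, up to rapidly decaying tails and the finite rank changes that $\Pi$ makes near the centers. The functions $\Psi_{x,v}$ have three bounded derivatives. The measure $\omega$ is finite, by \eqref{theta}, or by the integrability of $|v|^{-s}$ at infinity when $s>2$.

Subtract from each $\Psi_{x,v}$ its Taylor polynomial of degree two at $0$. Let $\cN_\xi$ be the gradient in $z$ of the remainder together with the springs. Its derivatives are averages of products of two averages, apart from terms supported near the centers. This gives the displayed bounds in (c).

For the first claim in (c), note that large values of $v$ have small total weight. Terms with $v$ bounded and $x$ far from the centers see only values $|z|\le\delta$, and contribute $O(\delta)$. The second derivative of the remainder in $p$ is $O(\delta)$ everywhere, because $|\nabla Y-I|\le C\delta$. Each remaining term involves one of the finitely many values of $Du$ in some $B(c_j,R)$.

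The second derivative of $\cL$ in $u$ is therefore at least $(c-C\delta)\|Du\|^2_{\ell^2}-C'\sum|\pi_ju|^2$. This gives (a) for large $\lambda$. Concavity is clear from \eqref{saddle}.

The linear part of $\cL$ at $0$ vanishes, since a lattice is in equilibrium. The quadratic part does not involve $Y$. It consists of the Hessian of $\cE_U$, the form $-\langle p,\tilde m^{-1}p\rangle$, and a coupling with symbol $\hat g(k)k$. Near $k=0$ the symbol $\mathsf H(k)$ of the Hessian is comparable to $|k|^2$. Eliminating $u$ leaves for $p$ a symbol comparable to $1/\tilde m+\hat g^2\,k\cdot\mathsf H^{-1}k$. This is bounded below, equals $1$ for large $k$, and has derivatives of order $i$ bounded by $C|k|^{-i}$. The operator $\cK$ that inverts the quadratic part thus has the stated properties. Summing its kernel over squares of side $\ell$ gives \eqref{K}.
\end{proof}

By (a), a tame critical point $(u,p)$ of $\cL_\xi$ satisfies
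\begin{equation}\label{convex}
\cE(u')+\lambda\sum_j|\pi_ju'-\xi_j|^2\ge\cE(u)+\lambda\sum_j|\pi_ju-\xi_j|^2+c\|Du'-Du\|_{\ell^2}^2
\end{equation}
for all tame $u'$. Indeed, the left side is at least $\cL_\xi(u',p)$. So $u$ is the unique tame minimizer of the left side. The minimal value is then differentiable in $\xi$, with partial derivatives $2\lambda(\xi_j-\pi_ju)$.

\subsection{One defect}

Fix $\delta\ll\delta_0$ as in Lemma \ref{struct}. Let $\Gamma=L\Lambda$, $A=I$, and take the single center $0$. Put $\eta:=r^{-\kappa}$ and $R_0:=Cr$, where $\bigcup B_j\subset B(0,R_0/10)$.

Let $X\in\cS$ satisfy $\cE(X)\le E_L+\eta$. By Theorem \ref{trapthm}, $|\nabla\beta|\le Cr^{-\kappa/2}$ outside $B(0,R_0/8)$. Since $\|\beta\|\le P$, it follows that $|\beta|\le r^{-\kappa/8}$ there. Give each label $x\in\Lambda/\Gamma$ with $|x|\ge R_0/4$ to the point with phase $x$, where $\psi(0)=0$. As $|X|=L^2$, the remaining labels can be given to the remaining points. Let $\cU_L$ be the set of all displacements $u$ that arise in this way. By Theorem \ref{trapthm}, $\cU_L$ is compact, and each of its elements with $\cE(u)<E_L+\eta$ is an interior point.

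The maximizer $\varphi$ in \eqref{saddle} is obtained from $\rho_u$ by the multiplier $\tilde m$. Its part with frequencies below $k_0$ is at most $Ck_0^{\sigma/2}\|\mu_X\|_m$. This is less than $\delta/10$ for some $k_0=1/P$. The other part is the convolution of $\rho_u$ with a kernel of mass at most $P$ that decays rapidly beyond distance $P$. It is therefore $o(1)$ outside $B(0,R_0/2)$. The mean of $p$ tends to $0$ as $L\to\infty$, and we subtract it.

We now fix $r$, and then $M$, so that every $u\in\cU_L$ with its maximizing $p$ is tame with $\delta/2$ and $M/2$ in place of $\delta$ and $M$. We then fix $R$ and $\lambda$ as in Lemma \ref{struct}, and define
\[
F_L(\xi):=\min_{u\in\cU_L}\big\{\cE(u)-E_L+\lambda|\pi u-\xi|^2\big\}.
\]
These functions live on a fixed finite-dimensional space. They have minimum $0$, are locally uniformly Lipschitz, and tend to infinity uniformly. Along a subsequence they converge locally uniformly to a function $F$.

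Let $\xi^0$ be a zero of $F$, and let $\Omega$ be the component of $\{F<\eta/2\}$ containing it. Cover $\overline\Omega$ by a connected finite union $\Omega'$ of open balls on which $F<3\eta/4$. For $\xi\in\Omega'$ and large $L$ in the subsequence, the minimizer $u_\xi$ is interior to $\cU_L$. It gives a tame critical point $z_\xi$, and by \eqref{convex},
\begin{equation}\label{grad}
\nabla F_L(\xi)=2\lambda(\xi-\pi u_\xi).
\end{equation}

These states have uniformly small tails. By Lemma \ref{struct}, $\|z_\xi\|_{L^2}\le C\delta\|z_\xi\|_{L^2}+C'$. So $z_\xi$ is bounded in $L^2$, and $\cN_\xi(z_\xi)$ is bounded in $L^1$. Let $e(\rho)$ be the supremum of $\|z_\xi\|_{L^2(|x|>\rho)}$ over $\xi$ and $L$. Splitting $\cN_\xi(z_\xi)$ at radius $\rho/2$ gives $e(\rho)\le C\delta\,e(\rho/4)+o(1)$. Hence
\begin{equation}\label{tail}
e(\rho)\to0\qquad\text{as }\rho\to\infty.
\end{equation}
The functions $p$ are uniformly Lipschitz, since $\varphi$ is bounded and band limited. So the tails are also small in the supremum norm.

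\subsection{Proof of Theorem \ref{main}}

By the equidistribution of Hecke points \cite{COU}, the shapes of the lattices that contain $\cV$ with index $N$ become equidistributed as $N\to\infty$. Hence $\sqrt N\cV=A_N\Gamma$ for some $\Gamma\subset\Lambda$ of index $N$, after a rotation, with $A_N\to I$. We work on this torus with an arbitrary $\ell$-separated set of centers.

\begin{lemma}\label{glue}
Let $\epsilon>0$, and let $L$ be large in the subsequence above. If $N$ and $\ell/\log N$ are large enough, then for all choices of $\xi_j\in\Omega'$ the functional $\cL_\xi$ has a tame critical point $z(\xi)$. In the supremum norm it is within $\epsilon$ of $z_{\xi_j}(\cdot-c_j)$ on $B(c_j,R)$, and it is at most $3\delta/4$ outside the discs $B(c_j,R_0)$.
\end{lemma}

\begin{proof}
Truncate each $z_{\xi_j}$ between radii $\rho$ and $2\rho$, by interpolating $u$ to a constant and $p$ to zero. Let $z^\sharp$ be the sum of the translates of these states to the centers. It is tame, and $\|z^\sharp\|_*\le C'$.

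We first show that $\|z^\sharp+\cK\cN_\xi(z^\sharp)\|_*$ can be made arbitrarily small. Up to the mean of $p$, which is negligible, this expression is $\cK$ applied to the gradient of $\cL_\xi$ at $z^\sharp$. Let $\tau_j$ be that gradient for the $j$th truncated state alone. It is bounded in $L^1$, and it is small outside $B(c_j,\rho')$ when $\rho'\gg\rho$. A test state on that disc extends, with comparable norm, to the torus $\R^2/L\Lambda$ when $L\gg\rho'$. There $z_{\xi_j}$ is critical. By \eqref{tail} and $A_N\to I$, the state $\cK\tau_j$ is small in $L^2\cap L^\infty$. The centers far from a given point contribute $O(\log N/\ell)$, as in \eqref{K}. Terms that involve two centers are small because $\omega$ is finite.

Next we show that $I+\cK\cN_\xi'(z^\sharp)$ has a uniformly bounded inverse. By (c) it is a finite rank perturbation of an invertible operator on $L^2$, so a lower bound suffices. Suppose that there is none. Then there is a sequence with $N\to\infty$ and $\ell/\log N\to\infty$, and there are states $\zeta$ with $\|\zeta\|_*=1$ and $\|\zeta+\cK\cN_\xi'(z^\sharp)\zeta\|_*\to0$. By \eqref{K} and (c), the finite rank part of $\cN'_\xi(z^\sharp)\zeta$ stays away from zero at some center.

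Translate that center to the origin and pass to a subsequence. Then $z^\sharp$ converges locally uniformly to a tame state on the plane. Also $\zeta$ converges weakly on bounded sets to a nonzero state $(Dv,q)$, which lies in $L^2(\R^2)$ because $\ell\to\infty$. This state is a null vector of the Hessian of $\cL_\xi$. Test it against $(v,-q)$, which is a limit in $L^2$ of compactly supported states. The mixed terms cancel, and (a) gives
\[
c\|Dv\|_{\ell^2}^2+\big\langle q\circ Y^{-1},\tilde m^{-1}(q\circ Y^{-1})\big\rangle\le0.
\]
Thus $Dv=0$ and $q=0$, a contradiction.

By (c) and \eqref{K}, the map $z\mapsto z+\cK\cN_\xi(z)$ has bounded second derivative. The inverse function theorem now gives a zero as close to $z^\sharp$ as we wish.
\end{proof}

Take $\ell=C'\log N$ with $C'$ large. Let $u(\xi)$ be the displacement given by Lemma \ref{glue}, and let $\Phi(\xi)$ be the critical value. Then $\partial_j\Phi=2\lambda(\xi_j-\pi_ju(\xi))$. By \eqref{grad}, this differs from $\nabla F_L(\xi_j)$ by at most $C'\epsilon$, whatever the other parameters are. Every point of $\partial\Omega$ is joined to $\xi^0$ by a path of bounded length in $\Omega'$, and $F=\eta/2$ on $\partial\Omega$. So, for small $\epsilon$ and large $L$, moving one $\xi_j$ from $\partial\Omega$ to $\xi^0$ lowers $\Phi$ by at least $\eta/4$.

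Let $\xi^*$ minimize $\Phi$ subject to all $\xi_j\in\overline\Omega$. It is an interior point. Hence $u^*:=u(\xi^*)$ satisfies $\pi_ju^*=\xi_j^*$ and $\cE(u^*)=\Phi(\xi^*)$. For any tame $u$ with $\xi_j:=\pi_ju\in\overline\Omega$ for all $j$, inequality \eqref{convex} gives
\[
\cE(u)\ge\Phi(\xi)+c\|Du-Du(\xi)\|_{\ell^2}^2\ge\cE(u^*).
\]
So $u^*$ is a local minimizer.

Now let $\eta'>0$ be a small constant, and consider a path that starts at $u^*$ and along which $\cE<\cE(u^*)+\eta'$. The same inequality shows that no $\xi_j$ reaches $\partial\Omega$, and that $Du$ stays uniformly close to $Du(\xi)$. The path therefore remains tame, and its points remain separated, so the modification of $U$ plays no role. Each configuration on it has only good points outside the discs $B(c_j,2R_0)$. Each of those discs contains a bad point, since the loops with Burgers vectors $b_1,\dots,b_{12}$ persist.

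Suppose that two such configurations, for two sets of centers, are congruent. On the connected region away from all the discs, their labelings differ by an automorphism of the triangulation of $\Lambda/\Gamma$. There are at most $12N$ such automorphisms. The automorphism carries each set of centers to within $CR_0$ of the other. Let the centers range over all subsets of a fixed $\ell$-separated set with at least $cN/\ell^2$ elements. We can select at least $2^{cN/\ell^2}/(12N)$ subsets of which no two are related in this way. The corresponding local minimizers are separated by barriers of height $\eta'$ for $\cE$, that is, of height $\eta'N^{s/2}$ for $E_s^{\rm p}$. \qed

\vspace{2mm}

\noindent\textit{Remark.} The factor $(\log N)^2$ enters only through \eqref{K}. The strain of a defect decays like $|x|^{-2}$, which just fails to be summable over a set of positive density. Removing the logarithms would require cancellation between the far fields, and we cannot arrange this without knowing that the defect is nondegenerate. On the sphere there is a further difficulty. Curvature forces additional defects, and one would have to show that they cannot sweep away the inserted ones.

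\end{document}
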